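\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gn}{\GL_n(q)}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\la}{\lambda}
\newcommand{\OS}{OS}
\newcommand{\both}[2]{\begin{Bmatrix}#1\\#2\end{Bmatrix}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Kazhdan-Lusztig polynomials of {\boldmath$q$}-niform matroids\\[2pt] by reflecting intervals}\\

{\small
\begin{quote}
\noindent {\em Abstract.}
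We give a short proof of Proudfoot's formula for the equivariant Kazhdan-Lusztig polynomial of a $q$-niform matroid.
The formula is equivalent to a symmetry of the $Z$-polynomial. After one use of the Pieri rule,
that symmetry is the reflection of a product of intervals through its center.
The argument does not assume the formula for uniform matroids, and it proves that formula as well.
\end{quote} }

\section{Introduction}
Elias, Proudfoot, and Wakefield \cite{EPW} attached a {\bf Kazhdan-Lusztig polynomial} to every matroid $M$.
When a finite group $W$ acts on $M$, Gedeon, Proudfoot, and Young \cite{GPY} lifted it to the
{\bf equivariant Kazhdan-Lusztig polynomial} $P_M^W(t)$, which has coefficients in the representation ring of $W$.
Their main example was the uniform matroid $U_{n,m}$, with $n$ elements and rank $n-m$.
Writing $V[\la]$ for the irreducible representation of $S_n$ indexed by $\la$, their result reads as follows
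\cite[Theorem 3.1]{GPY}.

\begin{theorem}\label{uniform}
The $S_n$-equivariant Kazhdan-Lusztig polynomial of $U_{n,m}$ is
$$V[n] + \sum_{i>0} t^i \sum_{b=1}^{\min(m,n-m-2i)} V[n-2i-b+1,b+1,2^{i-1}].$$
\end{theorem}

Now fix a prime power $q$ and integers $0\leq m\leq n$. The {\bf {\boldmath$q$}-niform matroid} $U_{n,m}(q)$ is obtained
by truncating the matroid of all hyperplanes of $\Fq^n$ to rank $n-m$, and the group $\Gn$ acts on it.
Write $V(q)[\la]$ for the irreducible unipotent representation of $\Gn$ indexed by $\la$, and put
$[k]_q := (q^k-1)/(q-1)$ and $[k]_q! := [1]_q\cdots[k]_q$.
Our goal is a simpler proof of the following theorem of Proudfoot \cite[Theorem 1.2]{qniform}.

\begin{theorem}\label{q-niform}
Write the $\Gn$-equivariant Kazhdan-Lusztig polynomial of $U_{n,m}(q)$ as $P_{n,m}(t) = \sum_i C^i_{n,m}(q)\,t^i$,
and set $c_{n,m}^i(q) := \dim C_{n,m}^i(q)$.
\begin{itemize}
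\item We have $C_{n,m}^0(q) = V(q)[n]$ and, when $i>0$,
$$C_{n,m}^i(q) = \sum_{b=1}^{\min(m,n-m-2i)} V(q)[n-2i-b+1,b+1,2^{i-1}].$$
\item We have $c_{n,m}^0(q) = 1$ and, when $i>0$, the number $c_{n,m}^i(q)$ is
{\small
$$\sum_{b=1}^{\min(m,n-m-2i)}
\frac{q^{b-1+i(i+1)}\;[n - 2i - 2b + 1]_q[n]_q!}{[n-i-b]_q[n-i-b+1]_q[i + b]_q[i + b - 1]_q[n-2i-b]_q![b - 1]_q![i]_q![i - 1]_q!}.$$}
\end{itemize}
\end{theorem}

\begin{remark}
The proof in \cite{qniform} transfers Theorem \ref{uniform} to $\Gn$, using Lusztig's work on the cohomology of
Deligne-Lusztig varieties \cite{Lusztig} to identify the relevant Orlik-Solomon algebras.
Theorem \ref{uniform} in turn has two earlier proofs known to us.
The one in \cite{GPY} computes the equivariant characteristic polynomials of uniform matroids, derives a functional equation
for a generating function, and checks the proposed solution with the Pieri rule.
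The one by Gao, Xie, and Yang \cite{GXY} starts from the same characteristic polynomials, finds the
inverse Kazhdan-Lusztig polynomials, and then inverts, using three identities among signed sums of products of Schur functions.
The proof below computes no Orlik-Solomon algebra or characteristic polynomial, and it needs no geometry,
generating functions, or signed Schur function identities.
\end{remark}

\begin{remark}
The closest precursor of our argument is the proof in \cite{GPY}. The plan of verifying the formula by
one application of the Pieri rule comes from there, and Lemma \ref{reflection} is, for symmetric groups,
equivalent to the identity verified there. The characterization of Kazhdan-Lusztig polynomials by the symmetry of the
$Z$-polynomial is due to \cite{PXY,BV}, and in the equivariant setting to \cite{incidence,BHMPW}.
It was used to confirm formulas for braid matroids by Ferroni and Larson \cite{FL}, and for thagomizer matroids by
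Xie, Zhang, and Zhong \cite{XZZ}, who take the case $m=1$ of Theorem \ref{uniform} as an input.
Reflecting the entries of an interlacing sequence is the Bender-Knuth involution \cite{BK}, in the form used by
Kirillov and Berenstein \cite{KB}. Our contribution is the encoding \eqref{chain}, which lets this one involution
do all of the work, directly for $\Gn$.
\end{remark}

The proof has two steps. The $Z$-polynomial of any matroid is palindromic, and this determines the Kazhdan-Lusztig polynomial
(Proposition \ref{palindromic}, for which we include a proof). The proposed formula makes the $Z$-polynomial of
$U_{n,m}(q)$ palindromic (Lemma \ref{reflection}). The only outside inputs are the classical facts
in Theorem \ref{classical} and two basic properties of Orlik-Solomon algebras.

\section{Unipotent representations and the Pieri rule}
We write $|\la|$ for the size of a partition $\la$ and $\ell(\la)$ for its number of rows, and we set $\la_j=0$ for $j>\ell(\la)$.
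We say that $\mu$ {\bf interlaces} $\la$ if
$$\la_1\geq\mu_1\geq\la_2\geq\mu_2\geq\cdots.$$

Let $X\subset\Fq^n$ be a subspace of codimension $k$. Its stabilizer $G_X\subset\Gn$ surjects onto
$\GL(X)\times\GL(\Fq^n/X)$. For representations $V$ of $\GL_{n-k}(q)$ and $V'$ of $\GL_k(q)$, the
{\bf Harish-Chandra induction} $V*V'$ is obtained by pulling $V\boxtimes V'$ back to $G_X$ and inducing to $\Gn$.
The {\bf irreducible unipotent representations} $V(q)[\la]$, where $|\la|=n$, are the constituents of the permutation representation
of $\Gn$ on complete flags; they go back to Steinberg \cite{Steinberg}.

\begin{theorem}\label{classical}
The representation $V(q)[n]$ is trivial, and the following formulas hold.
\begin{enumerate}
\item {\em (Pieri rule)} The representation $V(q)[\mu]*V(q)[k]$ is the sum of the $V(q)[\la]$, each taken once, over those $\la$ of size $|\mu|+k$
such that $\mu$ interlaces $\la$.
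\item {\em (Hook formula)} If $|\la|=n$, then
$$\dim V(q)[\la] = q^{\sum_j (j-1)\la_j}\,\frac{[n]_q!}{\prod_h [h]_q},$$
where $h$ runs over the hook lengths of $\la$, with multiplicity.
\end{enumerate}
\end{theorem}

For the first formula, see \cite[Theorem B]{Curtis} together with \cite[I.(5.16)]{Macdonald}.
For the second, see \cite[Equation (1.1)]{DJ}.

\section{Orlik-Solomon algebras and the $Z$-polynomial}
Let $M$ be a loopless matroid with an action of a finite group $W$, and let $L$ be its lattice of flats.
A flat $F$ has a stabilizer $W_F$, which acts on the {\bf localization} $M_F$ (whose flats are those below $F$)
and on the {\bf contraction} $M^F$ (whose flats correspond to those above $F$). Put $\crk F := \rk M - \rk F$.
Let $\OS_M^*$ be the Orlik-Solomon algebra, with generators $x_e$ indexed by the ground set, and let
$$\chi_M^W(t) := \sum_j (-1)^j\,\OS_M^j\; t^{\rk M-j}.$$
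We use two standard facts \cite[Section 2]{OS}.
\begin{itemize}
\item[(a)] There is a decomposition $\OS_M^j = \bigoplus_{\rk F=j}\OS^j_{M_F}$, whose summands are permuted by $W$ in the same way as the flats.
\item[(b)] If $\rk M>0$, the $W$-invariant derivation $x_e\mapsto 1$ makes $\OS^*_M$ an exact complex. In particular, $\chi_M^W(1)=0$.
\end{itemize}

By definition \cite[Theorem 2.8]{GPY}, the polynomial $P_M^W(t)$ is the trivial representation if $\rk M=0$,
has degree less than $\frac12\rk M$ otherwise, and satisfies
\begin{equation}\label{definition}
t^{\rk M}P_M^W(t^{-1}) = \sum_{[F]\in L/W}\Ind_{W_F}^W\Big(\chi_{M_F}^{W_F}(t)\otimes P_{M^F}^{W_F}(t)\Big).
\end{equation}
The {\bf equivariant {\boldmath$Z$}-polynomial} \cite[Section 6]{PXY} is
$$Z_M^W(t) := \sum_{[F]\in L/W} t^{\rk F}\,\Ind_{W_F}^W P_{M^F}^{W_F}(t).$$
Call a polynomial $f(t)$ {\bf {\boldmath$r$}-palindromic} if $t^rf(t^{-1})=f(t)$.
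The next result is \cite[Corollary 4.5]{incidence}. We prove it by M\"obius inversion on the flats fixed by a group element,
a device that goes back to \cite{OS}.

\begin{proposition}\label{palindromic}
The polynomial $Z_M^W(t)$ is $(\rk M)$-palindromic.
\end{proposition}

\begin{proof}
We compare traces of an element $w\in W$. All flats in this proof belong to the poset $L^w$ of flats fixed by $w$,
since only these contribute to traces. Let $p_F(t)$ and $z_F(t)$ be the traces of $w$ on the Kazhdan-Lusztig polynomial
and the $Z$-polynomial of $M^F$, so that $$z_F(t)=\sum_{G\geq F}t^{\rk G-\rk F}p_G(t).$$
For $F\leq G$, let $a(F,G)$ be the trace of $w$ on $\chi(0)$ for the minor $(M_G)^F$.
By (a), the trace of $w$ on $\chi(t)$ for the minor $(M_H)^F$ is
$$\sum_{F\leq G\leq H}a(F,G)\,t^{\rk H-\rk G}.$$
By (b), this vanishes at $t=1$ when $F<H$. Since $a(F,F)=1$, it follows that $a$ is the M\"obius function of $L^w$.
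Equation \eqref{definition} for $M^F$ now gives
$$t^{\crk F}p_F(t^{-1}) = \sum_{F\leq G\leq H}a(F,G)\,t^{\rk H-\rk G}p_H(t) = \sum_{G\geq F}a(F,G)\,z_G(t).$$
M\"obius inversion yields $z_F(t) = \sum_{G\geq F}t^{\crk G}p_G(t^{-1}) = t^{\crk F}z_F(t^{-1})$. Take $F=\emptyset$.
\end{proof}

\begin{remark}\label{lattice}
An $r$-palindromic polynomial of degree less than $r/2$ is zero.
Thus, in positive rank, Proposition \ref{palindromic} determines the term $P_M^W(t)$ of $Z_M^W(t)$ from the other terms.
By induction on the rank, $P_M^W(t)$ depends only on the lattice $L$ with its action, and if $W$ acts on $L$ through a quotient,
then $P_M^W(t)$ is pulled back from that quotient.
\end{remark}

\section{Kazhdan-Lusztig polynomials}
Fix $m$, and assume that $n>m$. The proper flats of $U_{n,m}(q)$ correspond to the subspaces $X\subset\Fq^n$ of codimension $k<n-m$:
the flat of $X$ consists of the hyperplanes containing $X$, and it has rank $k$. For each $k$, these flats form one orbit.
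The proper flats above the flat of $X$ correspond to the subspaces of $X$ of dimension greater than $m$.
The contraction therefore has the same lattice of flats as $U_{n-k,m}(q)$, and $G_X$ acts on this lattice through $\GL(X)$.
By Remark \ref{lattice}, the equivariant $Z$-polynomial of $U_{n,m}(q)$ is
\begin{equation}\label{Z}
Z_{n,m}(t) = t^{n-m}\,V(q)[n] + \sum_{k=0}^{n-m-1}t^k\,P_{n-k,m}(t)*V(q)[k].
\end{equation}

Next we restate the formula to be proved. Call a partition $\mu$ {\bf admissible} if
$$\mu_1\geq m+1\geq\mu_2,\qquad \mu_3\leq 2,\qquad\text{and}\qquad \mu_j\neq 1\ \text{ for all } j\geq 2.$$
The partition $(n)$ is admissible. The admissible partitions of $n$ with $i+1\geq 2$ rows are those of the form
$(n-2i-b+1,b+1,2^{i-1})$ with $1\leq b\leq m$ and $n-2i-b+1\geq m+1$, that is, with $1\leq b\leq\min(m,n-m-2i)$.
So the first part of Theorem \ref{q-niform} says that $P_{n,m}(t)$ is equal to
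$$A_n(t) := \sum_{\substack{\mu\text{ admissible}\\ |\mu|=n}}t^{\ell(\mu)-1}\,V(q)[\mu].$$
An admissible partition with $i+1$ rows has size at least $m+1+2i$, so $\deg A_n(t)<\frac12(n-m)$.

\begin{lemma}\label{reflection}
The following polynomial is $(n-m)$-palindromic:
$$Y_n(t) := t^{n-m}\,V(q)[n] + \sum_{k=0}^{n-m-1}t^k\,A_{n-k}(t)*V(q)[k].$$
\end{lemma}

\begin{proof}
We treat the multiplicity of each $V(q)[\la]$ separately. By the Pieri rule, the multiplicity of $V(q)[n]$ is $1+t+\cdots+t^{n-m}$.
Suppose then that $\la$ has $\ell\geq 2$ rows. Its multiplicity is the sum of $t^{\,n-|\mu|+\ell(\mu)-1}$
over the admissible partitions $\mu$ that interlace $\la$.

Such a $\mu$ has either $\ell$ or $\ell-1$ rows. Let $\nu$ be $\mu$ itself in the first case, and $\mu$ with a part $1$ appended in the second.
The exponent of $t$ is $n-|\nu|+\ell-1$ in both cases, and $\nu$ determines $\mu$ because $\mu_\ell\neq 1$.
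Put $c_2 := m+1$ and $c_j := 2$ for $j\geq 3$. The sequences $\nu$ that arise are exactly the integer solutions of
\begin{equation}\label{chain}
\la_1\geq\nu_1\geq\both{\la_2}{c_2}\geq\nu_2\geq\both{\la_3}{c_3}\geq\cdots\geq\both{\la_\ell}{c_\ell}\geq\nu_\ell\geq 1,
\end{equation}
where each inequality next to a brace applies to both of its entries.
Indeed, the inequalities involving $\la$ say that $\mu$ interlaces $\la$, and those involving $c$ say that $\mu$ is admissible.

In \eqref{chain}, the entries $\nu_j$ range independently over intervals $\alpha_j\leq\nu_j\leq\beta_j$, possibly empty.
The endpoints are $\beta_1=\la_1$, $\alpha_\ell=1$, and, for $2\leq j\leq\ell$,
$$\alpha_{j-1}=\max(\la_j,c_j)\qquad\text{and}\qquad\beta_j=\min(\la_j,c_j).$$
Reflect every interval, putting $\nu'_j := \alpha_j+\beta_j-\nu_j$. This is an involution on the solutions of \eqref{chain}, and
$$|\nu|+|\nu'| = \la_1+1+\sum_{j=2}^{\ell}(\la_j+c_j) = n+m+2(\ell-1).$$
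Hence the exponents $n-|\nu|+\ell-1$ and $n-|\nu'|+\ell-1$ add up to $n-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{q-niform}]
If $n=m$, the matroid has rank zero and its polynomial is the trivial representation, as claimed.
Let $n>m$, and assume inductively that $P_{n',m}(t)=A_{n'}(t)$ whenever $m<n'<n$.
Then the sums defining $Z_{n,m}(t)$ in \eqref{Z} and $Y_n(t)$ agree except possibly at $k=0$, so
$$P_{n,m}(t)-A_n(t) = Z_{n,m}(t)-Y_n(t).$$
The left side has degree less than $\frac12(n-m)$. The right side is $(n-m)$-palindromic by Proposition \ref{palindromic} and Lemma \ref{reflection}.
Both sides therefore vanish, which proves the first part.

For the second part, we apply the hook formula to $\mu=(n-2i-b+1,b+1,2^{i-1})$.
We have $\sum_j(j-1)\mu_j = b+1+2(2+\cdots+i) = b-1+i(i+1)$, and the hook lengths are as follows.
\begin{itemize}
\item First row: $n-i-b+1$, $n-i-b$, and $1,\ldots,n-2i-b$ with $n-2i-2b+1$ omitted.
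\item Second row: $i+b$, $i+b-1$, and $1,\ldots,b-1$.
\item Remaining rows: $2,\ldots,i$ in the first column and $1,\ldots,i-1$ in the second.
\end{itemize}
Thus $\dim V(q)[\mu]$ is the summand indexed by $b$ in the stated formula.
\end{proof}

\begin{remark}
The same argument proves Theorem \ref{uniform}. Replace subspaces of $\Fq^n$ by subsets of an $n$-element set,
and replace $G_X$ by $S_{n-k}\times S_k$. Equation \eqref{Z} and the Pieri rule then hold with $V[\la]$ in place of $V(q)[\la]$.
\end{remark}

\begin{example}
Since $Z_{n,m}(t)=Y_n(t)$, the proof also decomposes the $Z$-polynomial. For $\ell(\la)\geq 2$, the multiplicity of $V(q)[\la]$ is the product
$$t^{\,n+\ell-1}\prod_{j=1}^{\ell}\;\sum_{\alpha_j\leq s\leq\beta_j}t^{-s}.$$
Take $n=5$ and $m=1$. The system \eqref{chain} is solvable only for $\la=(4,1)$, $(3,2)$, and $(2,2,1)$, and we find that
$$Z_{5,1}(t) = (1+t+t^2+t^3+t^4)\,V(q)[5] + (t+t^2+t^3)\,V(q)[4,1] + t(1+t)^2\,V(q)[3,2] + t^2\,V(q)[2,2,1].$$
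\end{example}

\end{document}
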